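# The Empirical Content of Additive Random Utility with Discrete Instruments

Claude

*Autonomous unpublished manuscript*

**Abstract.** The additive random-utility model is the standard model of selection into multivalued treatments. We study its empirical content when the instrument is discrete and both the mean utilities and the distribution of shocks are unknown. For a binary instrument and any number of treatments, we obtain the sharp testable implications in closed form, along with those of every targeting pattern. With three treatments and more instrument values, deciding whether the model fits is NP-complete, even under one-to-one targeting. No family of restrictions on boundedly many instrument values is sharp. The identified set of a complier effect can be any finite union of closed intervals, and it is NP-hard to tell whether its sign is identified. Three instrument values also suffice for NP-completeness. For a fixed number of treatments, tests and bounds that are sharp up to a given tolerance can still be computed in polynomial time.

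## Introduction

Instrumental-variable analysis of a binary treatment rests on a complete theory. Monotonicity is equivalent to a latent-index model (Imbens and Angrist, 1994; Vytlacil, 2002). The propensity score ranks the instrument values, and a short list of inequalities exhausts the testable implications (Balke and Pearl, 1997; Heckman and Vytlacil, 2005; Kitagawa, 2015; Coulibaly et al., 2024). Many applications have more than two treatments, however. A child may attend Head Start, another preschool, or none. A judge may dismiss, convict, or incarcerate. In such settings the latent index is usually replaced by an additive random-utility model (ARUM), as in Heckman, Urzua and Vytlacil (2008) and Kline and Walters (2016). This paper asks how much of the binary theory survives.

Existing answers add structure to the model. Heckman and Pinto (2018) impose unordered monotonicity. Lee and Salanié (2026) restrict which instrument values *target* which treatments. Most of their identification results use universal targeting, under which each instrument value raises the utility of at most one treatment. Bai, Huang and Tabord-Meehan (2026) derive the sharp implications of such encouragement designs. Kwon and Roth (2024), Kaido and Ponomarev (2025) and Miranda (2026) study testable implications when the admissible response types are given. Kamat, Norris and Pecenco (2023) allow rich selection patterns, but require the selection model to be identified up to a finite-dimensional parameter.

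When the mean utilities are unknown, so are the admissible response types. The model is then a union of polytopes, and the half-space descriptions in this literature apply to one polytope at a time. We show that this union is simple when the instrument or the treatment is binary, and intractable in general otherwise.

With a binary instrument, we reduce the model to one explicit inequality per treatment. Lee and Salanié close their paper with a procedure for screening targeting patterns, based on necessary conditions. We give necessary and sufficient conditions for every pattern in this case.

Our main results concern three treatments. From any Boolean formula we construct data, with a binary outcome, that fit the model if and only if the formula is satisfiable. This remains true if targeting is one-to-one and known. It even remains true if the analyst knows the permitted direction of every flow between treatments. A variant of the construction shows that the identified set of a complier effect can have any number of components, and that it is NP-hard to learn its sign. A separate construction gives NP-completeness with three instrument values. Unless P = NP, some additional structure or some tolerance is therefore unavoidable. We end by showing that a tolerance is enough when the number of treatments is fixed.

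Computational difficulties are familiar in tests of random utility with many alternatives or budgets (Smeulders, Cherchye and De Rock, 2021; Chang, Saito and Zhu, 2026). Boushehrian et al. (2026) show that sharp bounds in the unrestricted instrumental-variable model need exponentially many terms. The source of difficulty here is different. With three treatments and known mean utilities, our problems are linear programs of polynomial size. The difficulty comes from additive separability combined with unknown utilities.

Section 1 sets up the model. Section 2 solves the binary instrument case. Section 3 contains the main results, and Section 4 the approximation result. Proofs are in the Appendices.

## 1 The Framework

### 1.1 Assignment to Treatment

Treatments take values in $\mathcal T=\{0,\dots,K-1\}$ and the instrument takes values in a finite set $\mathcal Z$. Covariates are held fixed.

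**Assumption 1 (ARUM).** There are numbers $U_z(t)$, normalized by $U_z(0)=0$, and random shocks $u_{it}$ such that
$$T_i(z)=\arg\max_{t\in\mathcal T}\,\big(U_z(t)+u_{it}\big).$$
The maximizer is almost surely unique.

**Assumption 2 (Valid instruments).** We observe $Z_i$, $T_i=T_i(Z_i)$ and $Y_i=Y_i(T_i)$. The vector $(u_{it},Y_i(t))_{t\in\mathcal T}$ is independent of $Z_i$, and every instrument value has positive probability.

The data are $F=(F_z)_{z\in\mathcal Z}$, where $F_z$ is the law of $(Y_i,T_i)$ given $Z_i=z$. We write $f_z(y,t)$ for its density with respect to a common dominating measure $dy$, and $P(t|z)$ for the propensity score. The distance between $F$ and $F'$ is the largest total variation distance $\|F_z-F'_z\|$.

**Definition 1 (Rationalizability).** The data are *rationalizable* if some model satisfying Assumptions 1 and 2 generates them. The *identified set* of a parameter is the set of its values over all such models.

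We do not require the shocks to be continuous with full support. This does not affect the closed testable implications. Each response vector corresponds to an open set of shocks, so shocks can be made continuous, and adding a small full-support population changes $F$ arbitrarily little. With a binary outcome, Assumption 2 has the same observable content as the mean independence used by Lee and Salanié.

**Definition 2 (Targeting and directions).** Following Lee and Salanié, $z$ *targets* $t$ if $z$ maximizes $U_z(t)$ and $U_z(t)$ is not constant in $z$. Targeting is *one-to-one* if no treatment is targeted by two instrument values and no instrument value targets two treatments. The *directions* of $U$ are the signs of
$$[U_{z'}(t)-U_z(t)]-[U_{z'}(s)-U_z(s)],\qquad z,z'\in\mathcal Z,\quad s,t\in\mathcal T.$$

The directions determine the targeting pattern and carry more information than it does. We use three examples.

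**Example 1 (The $2\times K$ model).** An offer is made or withheld, and there are $K$ treatments.

**Example 2 (The $|\mathcal Z|\times3$ model).** Cases are assigned at random to judges, who choose among three decisions.

**Example 3 (The $3\times K$ model).** An experiment has three arms, and there are $K$ treatments.

### 1.2 Flows between Treatments

Fix two instrument values $z,z'$ and let $\Delta=U_{z'}-U_z$. Define
$$a_t=\int\big(f_z(y,t)-f_{z'}(y,t)\big)^+dy,\qquad b_t=\int\big(f_{z'}(y,t)-f_z(y,t)\big)^+dy,$$
and $d_t=b_t-a_t=P(t|z')-P(t|z)$.

**Lemma 1 (Flows).**

(i) When the instrument moves from $z$ to $z'$, a mass of at least $a_t$ leaves $t$ and a mass of at least $b_t$ enters it. A switch from $s$ to $t$ requires $\Delta(s)<\Delta(t)$. The mass that moves from $\{\Delta\le\lambda\}$ to $\{\Delta>\lambda\}$ equals $-\sum_{s:\Delta(s)\le\lambda}d_s$.

(ii) The pair $(F_z,F_{z'})$ can be rationalized with mean utilities $(U_z,U_{z'})$ if and only if, for every value $\lambda$ of $\Delta$,
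$$\sum_{t:\Delta(t)=\lambda}b_t\;\le\;-\sum_{s:\Delta(s)<\lambda}d_s. \tag{1.1}$$

This lemma takes the mean utilities as given and is essentially known. It is an instance of Artstein's (1983) theorem, and Kwon and Roth (2024) give the closed form for a known strict order.

## 2 The Binary Instrument Model

Consider Example 1, with $z=0$ and $z'=1$. We call $\mu_t=\min(a_t,b_t)$ the *churn* of treatment $t$. It is the turnover that outcomes reveal and propensity scores miss. For $B\subset\mathcal T$, let
$$d(B)=\sum_{s\in B}d_s,\qquad S_t^{\pm}(B)=\sum_{s\in B:\ \mu_s<\mu_t}d_s^{\pm},$$
where $d^+=\max(d,0)$ and $d^-=\max(-d,0)$.

A targeting pattern partitions $\mathcal T$ into three sets. The set $\mathcal T_0$ is targeted by $z=0$, the set $\mathcal T_1$ is targeted by $z=1$, and the set $\mathcal T_\emptyset\ni0$ is not targeted.

**Proposition 1 (Empirical content with a binary instrument).**

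(i) The data are rationalizable if and only if
$$\mu_t\le\min\{S_t^-(\mathcal T),\,S_t^+(\mathcal T)\}\quad\text{for all }t. \tag{2.1}$$

(ii) They are rationalizable with the pattern $(\mathcal T_0,\mathcal T_\emptyset,\mathcal T_1)$ if and only if
$$\begin{aligned}
\mu_t&\le\min\{S_t^-(\mathcal T_0),\ S_t^+(\mathcal T_0)-d(\mathcal T_0)\}&&\text{for all }t\in\mathcal T_0,\\
\textstyle\sum_{t\in\mathcal T_\emptyset}b_t&\le-d(\mathcal T_0),\\
\mu_t&\le\min\{S_t^-(\mathcal T_1)+d(\mathcal T_1),\ S_t^+(\mathcal T_1)\}&&\text{for all }t\in\mathcal T_1 .
\end{aligned}$$

(iii) Whenever the conditions in (i) or (ii) hold, the identified set for the marginal laws of $Y_i(0),\dots,Y_i(K-1)$ in the corresponding model is described by one requirement: for each $t$, the law of $Y_i(t)$ dominates the measure $\max\{f_0(y,t),f_1(y,t)\}\,dy$.

Inequality (2.1) says that the churn of each treatment must be covered both by the net losses and by the net gains of treatments with less churn. There is no need to search over the $K!$ rankings. The proof recognizes the problem as a two-machine scheduling problem and uses Johnson's (1954) rule.

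With $K=2$, (2.1) requires zero churn, which is Kitagawa's condition. With $K=3$, at least two treatments must have zero churn. If the third has positive churn, one of the other two must gain and the other must lose, each by at least that amount.

The requirement in (iii) follows from instrument validity alone. Hence ARUM has no identifying power for average treatment effects when the instrument is binary. Bai, Huang, Moon, Shaikh and Vytlacil (2024) prove such a result under generalized monotonicity, which fails here as soon as one treatment has positive churn.

## 3 Beyond Binary Instruments

### 3.1 Three Treatments: Testable Implications

We now turn to Example 2. A *monotone formula* on Boolean variables $x_1,\dots,x_n$ is a conjunction of clauses, each given by a nonempty set of variables. A *positive* clause requires one of its variables to be true. A *negative* clause requires one of them to be false.

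Satisfiability of monotone formulas is NP-complete. To reduce ordinary satisfiability to it, replace each negated variable $\neg x$ by a new variable $\bar x$ and add the negative clause $\{x,\bar x\}$.

**Proposition 2 (Three treatments encode satisfiability).** From a monotone formula $\varphi$ one can compute in polynomial time data $F^\varphi$, with three treatments and a binary outcome, and a list of directions, with the following properties.

(i) If $\varphi$ is satisfiable, then $F^\varphi$ is rationalized by mean utilities that have these directions. Treatments 1 and 2 are targeted one-to-one by known instrument values.

(ii) If $\varphi$ is not satisfiable, then $F^\varphi$ is at distance at least $|\mathcal Z|^{-c}$ from all rationalizable data, where $c$ is an absolute constant.

The construction has three layers. First, an auxiliary population makes the outcome reveal the directions. Second, triples of instrument values confine each remaining individual to a small region in the plane of utility differences. Third, for each clause, one instrument value shows that one of several groups has switched treatment, without showing which. Additive separability links these switches across clauses: groups that stand for $x_j$ and for $\neg x_j$ cannot both switch.

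**Corollary 1 (No simple sharp test).** Let there be three treatments and a binary outcome.

(i) For every odd $n\ge3$, there are data with $22n+9$ instrument values that are not rationalizable, although their restriction to any $n-1$ instrument values is.

(ii) Unless $\mathrm{NP}\subset\mathrm{BPP}$, no test based on samples from the $F_z$ has all three of the following properties:

- it runs in time polynomial in $|\mathcal Z|$ and $1/\varepsilon$;
- it rejects with probability at most $1/3$ under every full-support model with one-to-one targeting;
- it rejects with probability at least $2/3$ when $F$ is at distance at least $\varepsilon$ from all rationalizable data.

Part (i) needs no complexity assumption. With a binary treatment, comparisons of pairs of judges are sharp. With three treatments, no restrictions on boundedly many judges are sharp, whatever their functional form.

The obstacle in (ii) is purely computational. A minimum-distance test has the two statistical properties with $O(\varepsilon^{-2}\log|\mathcal Z|)$ observations per judge.

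### 3.2 Treatment Effects

An analyst may be willing to maintain the model and only want bounds. Consider the average effect on those who switch from treatment 2 to treatment 1 between two instrument values $p$ and $e$:
$$L=\mathbb E\big[Y_i(1)-Y_i(2)\mid T_i(p)=2,\ T_i(e)=1\big].$$
This is a "subLATE" in the language of Kline and Walters.

**Proposition 3 (Identified sets for complier effects).** Let there be three treatments and outcomes in $[0,7]$.

(i) Every nonempty finite union of closed subintervals of $[-1,1]$ is the identified set of $L$ for some rationalizable data.

(ii) It is NP-hard to distinguish rationalizable data for which the identified set of $L$ is $\{1\}$ from rationalizable data for which it is $\{-1,1\}$. This holds when the outcome takes five values and the complier group has probability at least $1/3$.

In both parts the size of the complier group is point identified. The identified set is unchanged if the analyst also imposes the directions of Proposition 2, and hence one-to-one targeting.

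Unless P = NP, no polynomial-time method can decide whether $L$ is point identified, decide whether its sign is identified, or compute its sharp lower bound with error less than one. A fourth treatment extends the hardness to population averages.

**Proposition 4 (Average treatment effects).** Let there be four treatments and outcomes in $[0,7]$, and fix $\delta\in(0,1/2)$. It is NP-hard to distinguish rationalizable data for which the identified set of $\mathbb E[Y_i(3)-Y_i(0)]$ is contained in $[3-\delta,3+\delta]$ from rationalizable data for which it contains $[-\frac12+\delta,3-\delta]$.

### 3.3 Three Instrument Values

In Example 3, the ranking of treatments must be chosen for two instrument changes at once.

**Proposition 5 (Three instrument values).** With $|\mathcal Z|=3$ and a binary outcome, deciding rationalizability is NP-hard. This holds even when the probabilities are given as counts written in unary.

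Combining our results gives a complete classification by the number of treatments and instrument values.

**Corollary 2 (Classification).** Let the outcome take finitely many values and let the probabilities be rational. Rationalizability can be decided in polynomial time if $K=2$, if $|\mathcal Z|=2$, or if both are bounded. It is NP-complete for every fixed $K\ge3$ and for every fixed $|\mathcal Z|\ge3$, already with a binary outcome.

## 4 Approximate Sharpness

The constructions of Propositions 2–4 rely on small groups of individuals. We now show that a tolerance removes the dependence on the number of instrument values.

Take a parameter that depends on the joint law of the potential outcomes and of $(T_i(z))_{z\in S_0}$, for a given set $S_0\subset\mathcal Z$. Average and complier effects have this form. Let $\mathcal I(F)$ be its identified set, and let $\mathcal I_\varepsilon(F)$ be the union of $\mathcal I(F')$ over all $F'$ within distance $\varepsilon$ of $F$.

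**Proposition 6 (Few instrument values suffice up to a tolerance).** Rationalizable data satisfy
$$\|F_z-F_{z'}\|\le(K-1)\,\|P(\cdot|z)-P(\cdot|z')\|\quad\text{for all }z,z'. \tag{4.1}$$
Suppose (4.1) holds and let $\varepsilon>0$. The propensity scores determine a set $S\supset S_0$ of at most $|S_0|+\lceil(K-1)^2/\varepsilon\rceil^{K-1}$ instrument values with the following properties.

(i) If the restriction $F|_S$ is rationalizable, then $F$ is within $\varepsilon$ of rationalizable data.

(ii) $\mathcal I(F)\subset\mathcal I(F|_S)\subset\mathcal I_\varepsilon(F)$.

(iii) For a finite-valued outcome, the rationalizability of $F|_S$ and its sharp bounds on an average or complier effect are obtained from a number of linear programs that depends only on $K$, $|S_0|$ and $\varepsilon$.

For $K=2$, (4.1) is a distributional form of the slope restriction in Frandsen, Lefgren and Leslie (2023). The bounds in (ii) are valid, and each value they admit is attained by a model that fits the data to within $\varepsilon$. The number of linear programs grows quickly as $\varepsilon$ falls. By Proposition 2, the running time cannot be polynomial in $1/\varepsilon$ unless P = NP.

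## Concluding Remarks

The latent-index theory of binary treatments extends to many treatments when the instrument is binary. Once both take three or more values, no efficient exact theory exists unless P = NP. This gives a formal reason for restrictions such as universal targeting. One-to-one targeting does not suffice, and neither does knowledge of the direction of every flow.

Our hardness results concern the worst case, and small designs remain easy to solve by enumeration. Propositions 3 and 4 use models without full support. We do not know whether Proposition 4 holds with three treatments. It would also be useful to know whether shape restrictions on outcomes, such as Lee and Salanié's positive selection, restore tractability.

## Appendix A: Proofs for Sections 1 and 2

**Proof of Lemma 1.** (i) Let $\mathcal Y_t=\{y:f_z(y,t)>f_{z'}(y,t)\}$. Then
$$\Pr(T_i(z)=t,\ Y_i(t)\in\mathcal Y_t)-\Pr(T_i(z')=t,\ Y_i(t)\in\mathcal Y_t)=a_t,$$
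so at least $a_t$ leaves $t$. The bound on entry is symmetric.

If $T_i(z)=s\ne t=T_i(z')$, adding the two strict optimality inequalities gives $\Delta(s)<\Delta(t)$. Nobody therefore moves downward across a level $\lambda$. The mass moving upward is the net loss of the treatments at or below it.

(ii) Those who enter a treatment at level $\lambda$ are among those who leave $\{\Delta<\lambda\}$. This proves necessity.

Conversely, (1.1) says that $\sum_{\Delta\le\lambda}b_t\le\sum_{\Delta<\lambda}a_s$, and we have $\sum a_s=\sum b_t$. Cut an interval of this total length into pieces of lengths $a_s$, in increasing order of $\Delta$. Cut it again into pieces of lengths $b_t$, in the same order. Let the mass of switchers from $s$ to $t$ be the overlap of their two pieces. It is positive only if $\Delta(s)<\Delta(t)$.

For these switchers, draw $Y_i(s)$ from the density $(f_z-f_{z'})^+(\cdot,s)/a_s$ and $Y_i(t)$ from $(f_{z'}-f_z)^+(\cdot,t)/b_t$. Choose $u_{is}-u_{it}$ strictly between $U_z(t)-U_z(s)$ and $U_{z'}(t)-U_{z'}(s)$, and make their other shocks very low.

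Add always-takers of each $t$, with outcome measure $\min(f_z,f_{z'})(y,t)\,dy$. This population generates $(F_z,F_{z'})$. ∎

**Proof of Proposition 1.** Since $\sum_t d_t=0$, inequality (1.1) is equivalent to
$$\sum_{t:\Delta(t)=\lambda}a_t\le\sum_{s:\Delta(s)>\lambda}d_s. \tag{A.1}$$
Partition $\mathcal T$ into $B_-,B,B_+$, and require $\Delta$ on $B$ to lie strictly above its values on $B_-$ and strictly below its values on $B_+$. We claim that $\Delta$ can be chosen on $B$ to satisfy (1.1) at all levels in $B$ if and only if
$$\mu_t\le\min\{S_t^-(B)-d(B_-),\ S_t^+(B)+d(B_+)\}\quad\text{for all }t\in B. \tag{A.2}$$

For necessity, fix $t$. Among the $s\in B$ with $\mu_s\ge\mu_t$, take $s^*$ with the lowest $\Delta$. Every member of $B$ strictly below $s^*$ has churn less than $\mu_t$. So (1.1) gives $\mu_t\le b_{s^*}\le S_t^-(B)-d(B_-)$. Taking the highest such $s$ and using (A.1) gives the other bound.

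For sufficiency, order $B$ strictly. Put first the treatments with $d_t\le0$, by increasing churn, and then those with $d_t>0$, by decreasing churn.

- If $d_t\le0$, then $b_t=\mu_t$. All predecessors of $t$ in $B$ have $d_s\le0$, and they include every $s\in B$ with $d_s<0$ and $\mu_s<\mu_t$. So (A.2) implies (1.1) at $t$.
- If $d_t>0$, then $a_t=\mu_t$. The same argument applied to the successors of $t$ gives (A.1).

Taking $B=\mathcal T$ proves (i). A targeting pattern means that $\Delta<0$ on $\mathcal T_0$, $\Delta=0$ on $\mathcal T_\emptyset$, and $\Delta>0$ on $\mathcal T_1$. Applying the claim to $\mathcal T_0$ and $\mathcal T_1$, and (1.1) to $\lambda=0$, proves (ii).

For (iii), the law of $Y_i(t)$ must dominate both $f_0(y,t)\,dy$ and $f_1(y,t)\,dy$. In the construction of Lemma 1, those who take $t$ at some instrument value have outcome measure exactly $\max(f_0,f_1)(y,t)\,dy$. For everyone else $Y_i(t)$ can be chosen freely, separately for each $t$. ∎

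## Appendix B: Proofs for Section 3

### B.1 The Construction

In B.1–B.3, indices in $\{0,1,2\}$ are read modulo 3. Define
$$c_t(z)=U_z(t+1)-U_z(t),\qquad\theta_t=u_{it}-u_{i,t+1}.$$
The vectors $c(z)$ and $\theta$ sum to zero and are otherwise unrestricted. We call them *positions*. An individual prefers $t+1$ to $t$ at $z$ exactly when $c_t(z)>\theta_t$. We work with masses and divide by the total at the end. The *cell* $(y,t)$ at $z$ is the mass observed with outcome $y$ and treatment $t$.

Let $\varphi$ have $n$ variables and $m$ clauses. Clause $k$ has a sign $\sigma_k=\pm1$ and a set of variables $J_k$. List the $m^-$ negative clauses first. Put $N=2n+2$ and $n_A=\sum_k|J_k|$.

**Agents and inner instrument values.** For each $j\in J_k$ there is a group of individuals $A_{jk}$, which we call an *agent*. Its members can occupy a passive or an active position. Each position in the table is $1000\times\text{site}+\text{offset}$, and each $s_j$ is a parameter in $\{-1,0,1\}$.

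| Object | Site | Offset |
|---|---|---|
| $A_{jk}$, passive | $(2j,\ Nk-2j,\ -Nk)$ | $\sigma_k(2,13,-15)$ |
| $A_{jk}$, active | the same | $\sigma_k(2,-5,3)$ |
| $p_k$ | $(0,\ Nk,\ -Nk)$ | $\sigma_k(-1,-1,2)$ |
| $q_{0k}$ | $(1,\ Nk,\ -Nk-1)$ | $\sigma_k(1,0,-1)$ |
| $q_{jk}$, for $j\in J_k$ | $(2j+1,\ Nk-2j,\ -Nk-1)$ | $\sigma_k(-1,3,-2)+9s_j(1,-1,0)$ |
| $\alpha_j$, for $1\le j\le n$ | $(2j,\ 1,\ -2j-1)$ | $(-1,1,0)$ |
| $\beta_j$, for $1\le j\le n$ | $(2j,\ Nm^-+1,\ -2j-Nm^--1)$ | $(1,-1,0)$ |
| $\ell_0(A)$ | the site of agent $A$ | $(20,-60,40)$ |
| $\ell_1(A)$ | the site of agent $A$ | $(40,20,-60)$ |
| $\ell_2(A)$ | the site of agent $A$ | $(-60,40,20)$ |

The rows from $p_k$ onward are the *inner* instrument values. We call the $\ell_t(A)$ *locators*. The *reference position* $r(z)$ is the position with all $s_j=0$.

Each agent has mass one and all potential outcomes equal to zero. For Propositions 3 and 4, we allow the agents of the last clause to be *heavy* instead. They then have a common mass $W$, outcomes outside $\{0,1\}$, and common values of $Y(0)$ and $Y(2)$. Write $w_k$ for the mass of each agent in clause $k$.

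If an agent and an instrument value differ in coordinate $t$ of their sites, the sites alone determine the agent's ranking of $t$ and $t+1$. Apart from locators, the only inner values that share a site coordinate with $A_{jk}$ are listed below. This follows from parity and from $0<2j<N$. The third column uses the two unshared coordinates only.

| Value | Shared coordinate | Possible choices | Comparison at the reference position |
|---|---|---|---|
| $q_{jk}$ | 1 | $\{1,2\}$ | $\sigma_k(\theta_1-c_1)>0$ |
| $\alpha_j$ | 0 | $\{0,1\}$ | $\sigma_k(\theta_0-c_0)>0$ |
| $\beta_j$, if $\sigma_k=1$ | 0 | $\{0,1\}$ | $\theta_0>c_0$ |
| $\beta_j$, if $\sigma_k=-1$ | 0 | $\{2\}$ | irrelevant |
| $p_k$ | 2 | $\{0,2\}$ | $\sigma_k(\theta_2-c_2)>0$ if and only if active |

The *active choice* at $p_k$ is thus 2 in a positive clause and 0 in a negative one.

**The frame and the outer instrument values.** Choose an integer $R=O(nm)$ that exceeds by more than one the absolute value of every coordinate above. Put $w=n_A+1$.

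For each $t$, *frame population* $t$ has one atom of mass $w$ for each half-integer $h\in(-R,3R)$. Its total mass is $M=4Rw$. The atom has shocks and outcomes
$$(u_t,u_{t+1},u_{t+2})=(h,0,-\Lambda),\qquad\big(Y(t),Y(t+1),Y(t+2)\big)=(0,1,0),$$
where $\Lambda=100R$.

We add nine outer instrument values, three for each $t$:

- $o_t$, with $(r_t,r_{t+1},r_{t+2})=(-R,2R,-R)$;
- $o'_t$, with $(r_t,r_{t+1},r_{t+2})=(3R,3R,-6R)$;
- $e_t$, which gives treatment $t$ an advantage of $\Lambda^2$ over both others, so that everybody takes $t$.

Except at $e_0,e_1,e_2$, frame population $t$ chooses between $t$ and $t+1$, and it takes $t+1$ when $c_t(z)>h$.

**The data.** $F^\varphi$ is generated by the frame and the passive agents at the reference positions, with one change. At each $p_k$, a mass $w_k$ of the agents of clause $k$ is moved to the active choice.

There are $|\mathcal Z|=9+2n+2m+4n_A$ instrument values. Without heavy agents, all cells are integers bounded by a polynomial in $|\mathcal Z|$. The directions in Proposition 2 are those of the reference positions. Under them, $e_1$ alone targets treatment 1 and $e_2$ alone targets treatment 2.

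### B.2 Two Lemmas

**Lemma 2 (From assignments to models).** Take a truth assignment. For each clause $k$ that it satisfies, choose weights $\lambda_{jk}\ge0$ that sum to one and are supported on the variables that satisfy the clause. There is a model with the reference directions in which a fraction $\lambda_{jk}$ of $A_{jk}$ makes the active choice at $p_k$. It generates $F^\varphi$ at every instrument value, except at the $p_k$ of unsatisfied clauses.

*Proof.* Set $s_j=1$ if $x_j$ is true and $s_j=-1$ otherwise. Put a fraction $\lambda_{jk}$ of $A_{jk}$ in the active position, and leave all other members of agents passive.

Only the $q_{jk}$ with $j\ge1$ move from their reference positions. The instrument values with site coordinate 0 equal to $2j+1$ are exactly the $q_{jk}$, and they all move by $9s_j$ in that coordinate. In coordinate 1, $q_{jk}$ shares its site only with locators. Its offset stays within $[-12,12]$, while theirs are at least 20 in absolute value.

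Hence the directions are preserved, and each map $r_t(z)\mapsto c_t(z)$ is well defined and strictly increasing. Extend it to an increasing bijection of $\mathbb R$ that is the identity outside $[-R,R]$. Apply this bijection to the thresholds $h$ of frame population $t$. The frame then chooses as before.

Agents' offsets are at most 15 in absolute value, so their choices at locators do not change. Their coordinate 0 is the same in both positions, so their choices at $\alpha_j$ and $\beta_j$ do not change.

At $q_{jk}$, we have $\sigma_k(\theta_1-c_1)=10+9\sigma_ks_j>0$ for passive members. For active members it equals $-8+9\sigma_ks_j=1$, since $\sigma_ks_j=1$. So these choices do not change either. At $p_k$, exactly the active members make the active choice. ∎

**Lemma 3 (From models to assignments).** Consider any model that generates $F^\varphi$. Up to null sets, its population splits into groups $G_0,G_1,G_2$ and classes $C_{jk}$, for $j\in J_k$, with the following properties.

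(i) $G_t=\{Y(t+1)=1\}$ has mass $M$, and its members never take $t+2$ at an inner value.

(ii) $C_{jk}$ has mass $w_k$. At an inner value whose site differs from that of $A_{jk}$ in coordinate $t$, its members rank $t$ and $t+1$ as $A_{jk}$ does. At each inner value, the classes together have the same cells as the agents.

(iii) Call $j$ *active in* $k$ if a positive mass of $C_{jk}$ makes the active choice at $p_k$. Every clause has an active variable, and no variable is active in both a positive and a negative clause.

In particular, declaring true exactly the variables that are active in some positive clause satisfies $\varphi$.

*Proof.* In this proof, $c(z)$ and $\theta$ refer to the arbitrary model under consideration.

*Step 1: the data reveal directions.* Let $z,z'$ be inner values or among the $o_t$. We claim that
$$r_t(z)<r_t(z')\ \Longrightarrow\ c_t(z)<c_t(z'). \tag{B.1}$$
If $r_t$ rises from $z$ to $z'$, at least one atom of frame population $t$ switches. So cell $(1,t+1)$ grows. Cell $(0,t)$ shrinks by at least $w-n_A=1$, since the agents with outcome zero have mass at most $n_A$. If $r_t$ falls, the changes are reversed.

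By Lemma 1, a treatment with a growing cell does not minimize $\Delta=U_{z'}-U_z$, and a treatment with a shrinking cell does not maximize it. Suppose that $r_t$ rises. Then $r_{t+1}$ or $r_{t+2}$ falls.

- If $r_{t+1}$ falls, both $t$ and $t+2$ have shrinking cells. So $t+1$ is the unique maximizer of $\Delta$.
- If $r_{t+2}$ falls, both $t+1$ and $t+2$ have growing cells. So $t$ is the unique minimizer of $\Delta$.

In either case $\Delta(t+1)>\Delta(t)$, which proves (B.1).

*Step 2: removing the frame.* The data at $e_{t+1}$ show that $G_t=\{Y(t+1)=1\}$ has mass $M$. At $o'_t$, cell $(1,t+1)$ has mass $M$, so all of $G_t$ takes $t+1$ there.

From $o_t$ to $o'_t$, cells $(0,t)$ and $(0,t+1)$ both shrink. So $t+2$ maximizes $\Delta$, and nobody leaves it. Hence no member of $G_t$ takes $t+2$ at $o_t$. None takes $t+1$ there either, because cell $(1,t+1)$ is empty at $o_t$.

Thus all of $G_t$ takes $t$ at $o_t$. Everybody who does so has outcome zero, so $Y(t)=0$ on $G_t$. It follows that $G_t$ is disjoint from $G_{t-1}$.

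By (B.1), $c_{t+2}(z)>c_{t+2}(o_t)$ for every inner $z$. Members of $G_t$ therefore prefer $t$ to $t+2$ at every inner value, which proves (i).

At an inner value, $G_t$ accounts for all of cell $(1,t+1)$, and the rest of its mass lies in cell $(0,t)$. These are the cells of frame population $t$. So the *remainder*, outside $G_0\cup G_1\cup G_2$, has the same cells as the agents.

*Step 3: locating the agents.* Fix an agent $A=A_{jk}$ and write $\ell_t=\ell_t(A)$. Let $C_{jk}$ be the part of the remainder with $T(\ell_t)\ne t$ for all $t$.

In the construction, $A$ takes $t+1$ at each $\ell_t$. Every other agent takes $t$ at $\ell_t$ for at most one $t$. Indeed, taking $t$ at $\ell_t$ and $t+1$ at $\ell_{t+1}$ would require coordinate $t$ of its position to lie between 20 and 40 modulo 1000. The union bound now shows that $C_{jk}$ has mass at least $w_k$.

From $\ell_t$ to $\ell_{t+1}$, both $r_t$ and $r_{t+1}$ rise. By (B.1), $\Delta(t)<\Delta(t+1)<\Delta(t+2)$. A member of $C_{jk}$ starts in $\{t+1,t+2\}$, cannot move down, and does not end in $t+1$. So she ends in $t+2$.

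Hence $T(\ell_t)=t+1$ for all $t$ on $C_{jk}$, and
$$c_t(\ell_{t-1})<\theta_t<c_t(\ell_t)\quad\text{for all }t.$$
With (B.1), this gives the ranking property in (ii). Two agents differ in some site coordinate, and by (B.1) the corresponding intervals are disjoint. So the classes are disjoint. Their masses are at least those of the agents, so they equal them and exhaust the remainder. This proves (ii).

*Step 4: counting.* By (ii), a class that shares no site coordinate with $z$ chooses at $z$ as its agent does. A class that shares one is confined to the possible choices in the second table. Subtracting the known choices from the cells of the remainder gives four facts.

- At $q_{jk}$, only $C_{jk}$ is undetermined. So all its members satisfy $\sigma_k(\theta_1-c_1(q_{jk}))>0$.
- At $\beta_j$, only the classes $C_{jk}$ with $\sigma_k=1$ are undetermined, and all their agents take 0. So their members satisfy $\theta_0>c_0(\beta_j)$.
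- By (B.1), $c_0(\beta_j)>c_0(\alpha_j)$, so these members take 0 at $\alpha_j$ as well. Only the classes $C_{jk}$ with $\sigma_k=-1$ remain, and all their agents take 1. So their members satisfy $\theta_0<c_0(\alpha_j)$.
- At $p_k$, a total mass $w_k$ of the classes of clause $k$ makes the active choice. These individuals satisfy $\sigma_k(\theta_2-c_2(p_k))>0$.

The last fact shows that every clause has an active variable.

*Step 5: additivity.* Take a member of $C_{jk}$ who makes the active choice at $p_k$. Define
$$g=c_0(q_{jk})-\theta_0,\qquad g_k=c_0(q_{0k})-c_0(p_k).$$
Since positions sum to zero,
$$g-g_k=[\theta_1-c_1(q_{jk})]+[\theta_2-c_2(p_k)]+[c_1(q_{0k})-c_1(p_k)]+[c_2(q_{0k})-c_2(q_{jk})].$$
The first two brackets have sign $\sigma_k$ by Step 4. The last two have sign $\sigma_k$ by (B.1). So $\sigma_k(g-g_k)>0$.

Suppose that $j$ is active in a positive clause $k$ and in a negative clause $k'$. Take two such individuals, with values $(\theta_0,g)$ and $(\theta'_0,g')$. Step 4 gives $\theta_0>\theta'_0$, and (B.1) gives $c_0(q_{jk})<c_0(q_{jk'})$. Hence $g<g'$.

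Also by (B.1), $c_0(q_{0k})>c_0(q_{0k'})$ and $c_0(p_k)<c_0(p_{k'})$. Hence $g_{k'}<g_k$. Altogether
$$g_k<g<g'<g_{k'}<g_k,$$
a contradiction. ∎

### B.3 Proofs for Sections 3.1 and 3.2

**Proof of Proposition 2.** Use no heavy agents. Part (i) is Lemma 2.

For (ii), suppose that a model with the same total mass matches every cell to within $\eta<1/2$. We follow the proof of Lemma 3. All implied constants are absolute.

The cell changes used in Steps 1 and 2 are at least one, so the conclusions about $\Delta$ and (B.1) are unchanged. The other statements of Step 2 hold after discarding a mass $O(\eta)$. The cells of the remainder then match those of the agents up to $O(\eta)$.

In Step 3, the classes are still disjoint and have the ranking property. Each has mass at least $1-O(\eta)$. Therefore the part of the remainder outside all classes has mass $O(n_A\eta)$, and so does the sum of the errors in the class masses.

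In Step 4, each of the first three facts fails on a mass $O(n_A\eta)$ for each instrument value concerned. There are $O(n_A)$ such values. We discard these exceptions, of total mass $O(n_A^2\eta)$. In every clause, a mass $1-O(n_A^2\eta)$ that makes the active choice is left.

If $\eta$ is a small enough constant times $n_A^{-2}$, this mass is positive. Step 5 then applies, and $\varphi$ is satisfiable. Since the total mass is polynomial in $|\mathcal Z|$, (ii) follows. ∎

**Proof of Corollary 1.** (i) Place $n$ variables on a cycle. For each edge, include a positive and a negative clause on its two endpoints. Then $m=2n$, $n_A=4n$ and $|\mathcal Z|=22n+9$. The formula asks for a two-coloring of an odd cycle, so it is unsatisfiable.

A set of $n-1$ instrument values omits the $p_k$ of both clauses of some edge. The clauses of the other edges can be satisfied together. Lemma 2 then rationalizes the restricted data.

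(ii) Simulate samples from $F^\varphi$ and run the test with $\varepsilon=|\mathcal Z|^{-c}$. If $\varphi$ is unsatisfiable, it rejects with probability at least $2/3$.

If $\varphi$ is satisfiable, $F^\varphi$ is a limit of data from full-support models with one-to-one targeting. The test uses a bounded number of observations, so its rejection probability is continuous in $F$ and is at most $1/3$. This is a bounded-error polynomial-time algorithm for satisfiability. ∎

**Proof of Proposition 3.** Let the last clause be positive, with $J_m=\{1,\dots,\nu\}$, and take $v_1,\dots,v_\nu\in[-1,1]$. Make the agents of this clause heavy, with $W$ at least the total mass $\Omega$ of all other individuals.

Let $\omega$ be the mass of these other individuals that takes 2 at $p_m$, and let $\omega'\le\omega$ be the part with outcome one. Give $A_{jm}$ the outcomes
$$Y(0)=Y(2)=4,\qquad Y(1)=y_j=4+\frac{\omega'+(W+\omega)v_j}{W}\in[2,7].$$
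Take $p=p_m$ and $e=e_1$. Everybody takes 1 at $e_1$, so the complier group is $\{T(p_m)=2\}$. The data show that it has mass $W+\omega$ and that the total of $Y(2)$ over it is $4W+\omega'$.

Consider any rationalization. At $\ell_0(A_{jm})$, the classes that take 1 are exactly $C_{1m},\dots,C_{jm}$, by Step 3 of Lemma 3. Induction on $j$ then shows that $Y(1)=y_j$ on $C_{jm}$. The data at $e_1$ imply that $Y(1)=0$ outside these classes and $G_0$. Members of $G_0$ do not take 2 at $p_m$.

Let $\lambda_j$ be the fraction of $C_{jm}$ that takes 2 at $p_m$. Then $\sum_j\lambda_j=1$ and
$$L=\frac{W\sum_j\lambda_jy_j-4W-\omega'}{W+\omega}=\sum_j\lambda_jv_j.$$
By Lemma 3, $\lambda$ is supported on the true variables of a satisfying assignment. By Lemma 2, every such $\lambda$ occurs in a model with the reference directions. The identified set is therefore
$$\bigcup_{x\text{ satisfying }\varphi}\operatorname{conv}\{v_j:\ j\le\nu,\ x_j\text{ true}\}. \tag{B.2}$$

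For (i), use two variables for each interval, with its endpoints as the $v_j$. Add a negative clause for each pair of variables from different intervals. Then (B.2) is the given union.

For (ii), take a monotone formula $\psi$ in $x_3,\dots,x_n$. Add $x_1$ to each of its positive clauses. Add the negative clause $\{x_1,x_2\}$, and let the last clause be the positive clause $\{x_1,x_2\}$. Exactly one of $x_1,x_2$ must be true.

Making $x_1$ true and all other variables false satisfies the new formula. A satisfying assignment with $x_2$ true exists if and only if $\psi$ is satisfiable. With $v_1=1$ and $v_2=-1$, (B.2) is $\{-1,1\}$ if $\psi$ is satisfiable and $\{1\}$ otherwise. With $W=\Omega$, the complier group has probability at least $1/3$. ∎

**Proof of Proposition 4.** Use the instance of Proposition 3(ii), with $W/\Omega$ a large constant. Let $z^1=p_m$ and $z^2=\ell_1(A_{2m})$. At $z^2$, agent $A_{2m}$ takes 2 and $A_{1m}$ takes 1. All agents that are not heavy take 2 at both values.

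For $k=1,2$, add an instrument value $\tilde z^k$ at position $r(z^k)+(0,1,-1)$. Add a treatment 3 with the same mean utility as treatment 2 at the $\tilde z^k$, and a very low mean utility elsewhere. Heavy agents have $u_3=u_2+\frac12$ and $Y(3)=7$. Everyone else has a very low $u_3$.

From $z^k$ to $\tilde z^k$, the heavy takers of 2 move to 3. One frame atom moves from 0 to 2 and one from 1 to 2. Nothing else changes. The new positions preserve the ordering used in Lemma 2, so all the models in that lemma extend and generate the same data.

Now take any rationalization. Nobody takes 3 at the original instrument values, so Lemma 3 applies to them. For the pair $(z^k,\tilde z^k)$,
$$b_2=2w,\qquad d_0=d_1=-w,\qquad d_3=W.$$
Inequality (1.1) at $\lambda=\Delta(2)$ forces $\{\Delta<\Delta(2)\}=\{0,1\}$. A mass of exactly $2w$ leaves this set, and all of it is needed to supply the entrants to 2. So everybody who takes 3 at $\tilde z^k$ takes 2 at $z^k$.

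The data at $e_0$ identify $\mathbb E\,Y(0)$, which tends to 4 as $W/\Omega$ grows.

Suppose that $\psi$ is unsatisfiable. Then $C_{2m}$ does not take 2 at $z^1$, and $C_{1m}$ does not take 2 at $z^2$. The two sets of takers of 3 each have mass $W$ and overlap in a mass of at most $\Omega$. Hence
$$\Pr(Y(3)=7)\ge\frac{2W-\Omega}{2W+\Omega},$$
and the average effect is within $\delta$ of 3 when $W/\Omega$ is large.

Suppose that $\psi$ is satisfiable. Then there is a rationalization in which all of $A_{2m}$ is active and nobody else ever takes 3. In it $Y(3)$ can be changed freely for everyone else. So $\mathbb E\,Y(3)$ can take any value in $[7/2,7]$, and the claim follows. ∎

### B.4 Proofs for Section 3.3

**Proof of Proposition 5.** The problem 3-PARTITION asks whether integers $v_1,\dots,v_{3n}\in(B/4,B/2)$ with sum $nB$ can be split into $n$ groups with sum $B$ each. It is strongly NP-complete (Garey and Johnson, 1979).

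Create $4n$ *items*: $3n$ with $\delta_t=v_t$ and $n$ with $\delta_t=-B$. A partition exists if and only if the items can be ordered so that all partial sums lie in $[0,B]$. Indeed, each step $-B$ must then go from $B$ to 0. This is the stock size problem of Kellerer et al. (1998).

Let $E=(n+1)B$ and $w=3E$. The treatments are the items, a source and a sink. Define the following numbers.

| Treatment | $a^1$ | $b^1$ | $a^2$ | $b^2$ |
|---|---|---|---|---|
| source | $w$ | $0$ | $w+B$ | $0$ |
| item $t$ | $w+\delta_t^+$ | $w+\delta_t^-$ | $w+\delta_t^-$ | $w+\delta_t^+$ |
| sink | $0$ | $w$ | $0$ | $w+B$ |

At $z=0,1,2$, give cell $(0,t)$ the masses $a^1_t+a^2_t,\ a^2_t,\ 0$. Give cell $(1,t)$ the masses $0,\ b^1_t,\ b^1_t+b^2_t$. The total mass is the same at each $z$. The numbers $(a^k,b^k)$ are those of Lemma 1 for the move from $k-1$ to $k$. Write $\Delta^k=U_k-U_{k-1}$.

Consider a strict order with the source first and the sink last. Let $D$ be the sum of $\delta$ over the items that precede item $t$. In this order, inequality (1.1) for the two moves reads
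$$\delta_t^-\le D,\qquad\delta_t^+\le B-D.$$
It holds automatically at the source and the sink. So it holds everywhere, for both moves, exactly when all partial sums lie in $[0,B]$.

*A partition gives a rationalization.* Let $\rho(t)$ be the rank in such an order and put $U_z(t)=z\rho(t)$, up to normalization. Lemma 1 gives a joint law for each of the two moves. Glue these laws along $(Y,T)$ at $z=1$.

Ranks are nondecreasing along each resulting path, and outcomes change only when the treatment does. So potential outcomes are well defined. Each path is generated by shocks that equate the utilities of $T(0)$ and $T(1)$ at $z=1/2$, equate those of $T(1)$ and $T(2)$ at $z=3/2$, and make the other treatments very unattractive.

*A rationalization gives a partition.* In either move, the net loss of any set of treatments is at most $w+E$. By Lemma 1, at most $w+E$ crosses any level. In particular, at most $w+E$ enters or leaves any treatment. Two items cannot have the same $\Delta^k$, since $2w>w+E$.

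A treatment at the lowest level has no entrants, and one at the highest has no leavers. So the source is the unique lowest treatment and the sink is the unique highest.

Let $s$ immediately precede $t$ among the items in the order of $\Delta^1$. A mass of at least $w$ leaves $s$ in the first move. A mass of at least $w$ enters $t$ with $Y(t)=1$. Both cross the same level, so they overlap in a mass of at least $w-E$.

In the second move, at most $w+E$ leaves $t$, and at least $w$ of this has $Y(t)=0$. So a mass of at least $w-2E>0$ has response vector $(s,t,t)$. Lemma 1 for the move from 0 to 2 gives
$$(\Delta^1+\Delta^2)(s)<(\Delta^1+\Delta^2)(t).$$

Now let $s$ immediately precede $t$ in the order of $\Delta^2$. In the same way, at least $w-E$ moves from $s$ to $t$ in the second move with $Y(s)=0$. At most $E$ enters $s$ with $Y(s)=0$ in the first move. So a positive mass has response vector $(s,s,t)$, and the same inequality follows.

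Both $\Delta^1$ and $\Delta^2$ therefore order the items as $\Delta^1+\Delta^2$ does. In this common order (1.1) holds for both moves, so all partial sums lie in $[0,B]$. ∎

**Proof of Corollary 2.** For $K=2$, order the instrument values by propensity score. The data are rationalizable if and only if $f_z(\cdot,1)$ is nondecreasing and $f_z(\cdot,0)$ is nonincreasing in this order (Heckman and Vytlacil, 2005; Kitagawa, 2015; Coulibaly et al., 2024). For $|\mathcal Z|=2$, use Proposition 1. If both are bounded, use the enumeration in Appendix C.

Hardness follows from Propositions 2 and 5, by adding treatments that nobody takes or duplicating instrument values.

For membership in NP, Carathéodory's theorem shows that rationalizable data are a mixture of polynomially many types, each given by a response vector and potential outcomes. Given such a list, one linear program checks for the mixture weights. Another checks the strict homogeneous linear inequalities that the response vectors impose on $U$ and on the shocks. ∎

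## Appendix C: Proofs for Section 4

**Proof of Proposition 6.** By Lemma 1, the mass leaving $t$ is at most $\sum_{s:\Delta(s)>\Delta(t)}d_s$. This is at most $\|P(\cdot|z)-P(\cdot|z')\|$. Nobody leaves a treatment that maximizes $\Delta$. Summing over the other $K-1$ treatments bounds $\Pr(T_i(z)\ne T_i(z'))$, which in turn bounds $\|F_z-F_{z'}\|$. This proves (4.1).

Partition $[0,1]^{K-1}$ into $\lceil(K-1)^2/\varepsilon\rceil^{K-1}$ boxes of side at most $\varepsilon/(K-1)^2$. Assign $z$ to the box that contains $(P(t|z))_{t\ge1}$. Let $S$ consist of $S_0$ and one representative from each occupied box. Two values in the same box have propensity scores within $\varepsilon/(K-1)$ in total variation. By (4.1), their distributions are within $\varepsilon$.

Take a model for $F|_S$, and give each $z\notin S$ the mean utilities of its representative. The extended model generates data within $\varepsilon$ of $F$, and the parameter keeps its value. This proves (i) and the second inclusion in (ii). The first inclusion is immediate.

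For (iii), enumerate the sets of response vectors on $S$. A linear program determines whether a single $U$ can generate all vectors in a given set. If it can, the data impose linear constraints on the joint probabilities of these vectors and the potential outcomes. An average effect is linear in these probabilities. A complier effect is a ratio of linear functions, so its bounds are also given by linear programs. The number of sets depends only on $K$ and $|S|$. ∎
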